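\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Mz}{\mathcal{M}_0}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\point}{\,\cdot\,}
\newcommand{\inpr}[1]{\langle #1\rangle}
\newcommand{\vto}{\xrightarrow{0}}
\newcommand{\gto}{\xrightarrow{\mathrm{g}}}
\newcommand{\bmu}{\bar\mu}
\newcommand{\bnu}{\bar\nu}
\newcommand{\bpi}{\bar\pi}
\newcommand{\bpsi}{\bar\psi}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\intr}{int}
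\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the tail limit theorem\\ for cyclically monotone transport plans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of de Valk and Segers describes the tail of a cyclically monotone
transport plan between two regularly varying probability measures. Its main
ingredient is an extension of McCann's uniqueness theorem to measures with
infinite mass near the origin. Both results are given short proofs. The
Fenchel--Young inequality, composed with a step function, shows that a convex
potential for one cyclically monotone plan is a potential for all of them,
without assumptions on moments or on the regularity of the marginals. Uniqueness
and homogeneity of the tail limit follow. The original statement needs a known
correction for mass transported out of the origin, and this mass is identified
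explicitly.
\end{abstract}

\section{Introduction}

When two heavy-tailed distributions are matched by optimal transport, for
instance to define multivariate quantiles, data say little about the way their
extremes are matched. It is therefore useful to know that this part of the
matching has a simple asymptotic form. For quadratic cost and regularly varying
distributions, that form was found by de Valk and Segers
\cite[Theorem~5.1]{dVS}: after rescaling, the transport plan converges to a
homogeneous plan between the limit measures, and the transport map converges to
a homogeneous map.

In this paper, we give a short proof of their theorem. Limits along subsequences
exist by compactness. The obstacle is uniqueness, because the limit measures
have infinite mass and the transport cost may be infinite. In
\cite[Theorem~3.1]{dVS}, uniqueness is obtained by extending the argument of
McCann \cite{McCann}. That proof combines Aleksandrov's lemma, an implicit
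function theorem for differences of convex functions, and a countability
argument to select a suitable level set. The theory was recently reworked by
Reber, Sabourin, Segers and de Valk \cite{RSSV}, who describe their uniqueness
proof as substantially more technical than McCann's. They also correct an error
in \cite{dVS}: the origin can emit or absorb mass in the limit, so that the
limit plan is in general only a \emph{zero-coupling}. We prove the theorem with
this correction, which cannot be avoided (Remark~\ref{rem:correction}).

Our argument uses none of the three tools just listed. Suppose that two plans
with the same marginals are supported by $\partial\psi$ and $\partial\phi$. By
the Fenchel--Young inequality,
\[
  \psi(x)-\phi(x)\le\phi^*(y)-\psi^*(y)
\]
under the first plan, and the reverse holds under the second. These inequalities
survive when a non-decreasing function is applied to both sides, and a step
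function makes both sides integrable. As the marginals agree, there must be
equality. The first plan is then supported by $\partial\phi$ too. The same fact
yields homogeneity, since a rescaled potential is again a potential.

The ingredients have a history. With finite second moments, integrating the
Fenchel--Young inequality is the classical route to uniqueness
\cite{Brenier,Villani}. Non-integrable potentials are truncated in \cite{ST,BS}
in order to compare finite transport costs. Level sets of $\psi-\phi$ are
central in \cite{McCann,dVS}. The elementary fact that ordered random variables
with the same law coincide also underlies the uniqueness criteria based on
linear preorders in \cite{BC}. Our contribution is to compare the two
\emph{differences} displayed above, so that no cost is ever integrated, together
with the bound \eqref{eq:finite} that makes the comparison work for infinite
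measures.

Section~\ref{sec:prelim} lists the standard facts we use. Uniqueness is proved
in Section~\ref{sec:unique}, stability in Section~\ref{sec:stability}, and the
tail limit theorem in Section~\ref{sec:RV}. Two routine compactness lemmas are
proved in the appendices. No result of \cite{dVS} or \cite{RSSV} is assumed, nor
is McCann's uniqueness theorem.

\section{Preliminaries}
\label{sec:prelim}

We write $\ball$ for the closed unit ball and $d_H$ for the Hausdorff distance.
A Borel subset of $\Rd$ is \emph{small} if its Hausdorff dimension is at most
$d-1$.

\subsection{Convex functions}

Convex functions take values in $\R\cup\{+\infty\}$ and are finite somewhere;
\emph{closed} means lower semicontinuous. The conjugate of $\psi$ is
$\psi^*(y)=\sup_x\{\inpr{x,y}-\psi(x)\}$. We identify the subdifferential
$\partial\psi$ with its graph in $\Rd\times\Rd$ and put
$\partial\psi(A)=\bigcup_{x\in A}\partial\psi(x)$. A set in $\Rd\times\Rd$ is
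\emph{cyclically monotone} if $\sum_{i=1}^k\inpr{x_i,y_i-y_{i+1}}\ge0$ for any
of its points $(x_1,y_1),\dots,(x_k,y_k)$, where $y_{k+1}=y_1$. The following
facts are in \cite[Sections~6, 7, 10, 23--25 and~31]{Rock}, except for the
statements on small sets, for which see \cite{AK,AA}.

\begin{enumerate}[(C1)]
\item We have $\psi(x)+\psi^*(y)\ge\inpr{x,y}$, with equality if and only if
$(x,y)\in\partial\psi$. If $\psi$ is closed, so is the set $\partial\psi$.
\item A set is cyclically monotone if and only if it lies in $\partial\psi$ for
some closed convex $\psi$.
\item On the set $\intr(\dom\psi)=\intr(\cl(\dom\psi))$, the function $\psi$ is
locally Lipschitz and equal to its closure, and $\partial\psi$ is non-empty and
locally bounded.
\item The function $\psi$ is differentiable at $x$ if and only if
$\partial\psi(x)$ is a singleton, and $\nabla\psi$ is continuous on its domain.
The points of $\dom\psi$ at which $\psi$ is not differentiable form a small set.
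The boundary of a convex set is small.
\item If $\psi$ is closed, every $z\in\Rd$ equals $x+y$ for exactly one
$(x,y)\in\partial\psi$. The map $z\mapsto(x,y)$, called the \emph{Minty map} of
$\psi$, is $1$-Lipschitz.
\end{enumerate}

Graphical convergence, $\partial\psi_n\gto\partial\psi$, means that each point
of $\partial\psi$ is the limit of a sequence $p_n\in\partial\psi_n$, and that
all cluster points of sequences $p_n\in\partial\psi_n$ lie in $\partial\psi$.

\subsection{Measure transportation with a reservoir at the origin}
\label{sec:zero}

The space $\Mz(\R^k)$ consists of the Borel measures on $\R^k\setminus\{0\}$
that are finite on sets bounded away from $0$. We view them as measures on
$\R^k$ without mass at $0$, and take supports in $\R^k$. Identities and limits
in $\Mz$ always refer to restrictions to $\R^k\setminus\{0\}$. Convergence
$m_n\vto m$ means $\int f\diff m_n\to\int f\diff m$ for all $f$ in
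$\mathcal{C}_0(\R^k)$, the class of bounded continuous functions that vanish
near $0$. The topology is metrizable, and a set $M$ is relatively compact if and
only if $\sup_{m\in M}m(|x|>r)$ is finite for each $r>0$ and tends to $0$ as
$r\to\infty$ \cite{HL}.

Let $\Pi(\mu,\nu)$ be the set of ordinary couplings of $\mu$ and $\nu$. For
$\mu,\nu\in\Mz(\Rd)$, the set $\Pi_0(\mu,\nu)$ of \emph{zero-couplings}
\cite{RSSV} consists of the Borel measures $\pi$ on $\R^{2d}\setminus\{0\}$ with
\[
  \pi(A\times\Rd)=\mu(A),\qquad \pi(\Rd\times A)=\nu(A)
  \qquad\text{for Borel } A\subset\Rd\setminus\{0\};
\]
see \cite{FG,GMS} for earlier versions of this notion. Thus
$\int f(x)\diff\pi=\int f\diff\mu$ whenever $f$ is $\mu$-integrable and
$f(0)=0$, and similarly for $\nu$. The projection $D$ of $\spt\pi$ on the first
factor has full $\mu$-measure, and $D\setminus\{0\}\subset\spt\mu\subset\cl D$.
Moreover, $\pi\in\Mz(\R^{2d})$, since
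\begin{equation}
\label{eq:tight}
  \pi\bigl(|(x,y)|>2r\bigr)\le\mu(|x|>r)+\nu(|y|>r),\qquad r>0.
\end{equation}

A \emph{potential} for $(\mu,\nu)$ is a closed convex function $\psi$ such that
$\psi\ge\psi(0)=0$ and $\spt\pi\subset\partial\psi$ for some
$\pi\in\Pi_0(\mu,\nu)$. If $\mu$ or $\nu$ has infinite mass, the first
requirement is only a normalization. Indeed, $\pi$ then has infinite mass, so
$(0,0)\in\spt\pi$ by \eqref{eq:tight}. Any $\psi$ with
$\spt\pi\subset\partial\psi$ therefore has a finite minimum at $0$.

\section{Uniqueness of transports between infinite measures}
\label{sec:unique}

Everything rests on the following result, in which the marginals may charge
small sets.

\begin{theorem}[Common potential]
\label{thm:common}
Let $\mu,\nu\in\Mz(\Rd)$, at least one of them with infinite mass, and let
$\pi,\pi'\in\Pi_0(\mu,\nu)$. If $\psi$ and $\phi$ are closed convex functions
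with $\spt\pi\subset\partial\psi$ and $\spt\pi'\subset\partial\phi$, then
$\spt\pi\subset\partial\phi$. The same is true if $\mu$ and $\nu$ are finite
Borel measures on $\Rd$ and $\pi,\pi'\in\Pi(\mu,\nu)$.
\end{theorem}

The first consequence is Theorem~3.1 of \cite{dVS}, which includes McCann's
uniqueness theorem.

\begin{theorem}[Uniqueness]
\label{thm:unique}
Let $\mu\in\Mz(\Rd)$ vanish on small sets, and let $\psi$ and $\phi$ be convex
and $\mu$-almost everywhere finite. If $\nabla\psi_\#\mu$ and $\nabla\phi_\#\mu$
define the same element of $\Mz(\Rd)$, then $\nabla\psi=\nabla\phi$ at all
points of $\spt\mu$ where both exist, and in particular $\mu$-almost everywhere.
\end{theorem}

Part~(a) of the second consequence recovers the uniqueness and representation
of zero-couplings in \cite{RSSV}.

\begin{corollary}
\label{cor:unique}
Let $\mu,\nu\in\Mz(\Rd)$, at least one of them with infinite mass. Let $\psi$ be
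a potential and let $\pi\in\Pi_0(\mu,\nu)$ satisfy $\spt\pi\subset\partial\psi$.
\begin{enumerate}[(a)]
\item If $\mu$ vanishes on small sets, then $\pi$ is the only zero-coupling with
cyclically monotone support, and for some $\rho\in\Mz(\Rd)$ we have, in $\Mz$,
\begin{equation}
\label{eq:repr}
  \pi=(\id\times\nabla\psi)_\#\mu+\delta_0\otimes\rho,
  \qquad \nu=\nabla\psi_\#\mu+\rho.
\end{equation}
\item On $V=\intr(\spt\mu)$, all potentials are finite and have the same
subdifferential.
\end{enumerate}
\end{corollary}

\subsection*{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:common}]
In the case of infinite mass, subtract constants so that $\psi$ and $\phi$ are
potentials. Then $\psi,\phi,\psi^*,\phi^*$ are non-negative and vanish at $0$.
On $\spt\pi$ we have $\psi(x)+\psi^*(y)=\inpr{x,y}$. Hence $\psi$ is finite
$\mu$-a.e., $\psi^*$ is finite $\nu$-a.e., and
\begin{equation}
\label{eq:finite}
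  \max\{\mu(\psi>t),\ \nu(\psi^*>t)\}\le\pi\bigl(\inpr{x,y}>t\bigr)<\infty,
  \qquad t>0,
\end{equation}
because the last set is bounded away from the origin. Using $\pi'$, we get the
same for $\phi$ and $\phi^*$.

Put $u=\psi-\phi$ and $v=\phi^*-\psi^*$, with the value $0$ where a term is
infinite. Under $\pi$ and under $\pi'$, all four terms are finite at almost
every $(x,y)$, and there
\[
  v(y)-u(x)=[\phi(x)+\phi^*(y)]-[\psi(x)+\psi^*(y)].
\]
By (C1), this quantity is non-positive $\pi'$-a.e. It is non-negative
$\pi$-a.e., with equality precisely when $(x,y)\in\partial\phi$.

For $t>0$, consider the non-decreasing function
$h_t(s)=\mathbf{1}(s>t)-\mathbf{1}(s<-t)$. The functions $h_t(u)$ and $h_t(v)$
vanish at $0$. They are integrable for $\mu$ and $\nu$, respectively, by
\eqref{eq:finite} and the bounds $|u|\le\max(\psi,\phi)$ and
$|v|\le\max(\psi^*,\phi^*)$. Since $\pi$ and $\pi'$ have the same marginals off
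the origin,
\[
  \int\bigl[h_t(v(y))-h_t(u(x))\bigr]\diff\pi
  =\int\bigl[h_t(v(y))-h_t(u(x))\bigr]\diff\pi'\le0.
\]
The integrand on the left is non-negative $\pi$-a.e., so it vanishes $\pi$-a.e.
The functions $h_t$ with rational $t>0$ separate the points of $\R$, whence
$u(x)=v(y)$ $\pi$-a.e. Thus $\pi$ is concentrated on the closed set
$\partial\phi$.

For ordinary couplings of finite measures, all bounded Borel functions are
integrable and the marginals agree everywhere. The same proof then applies
without the normalization and without \eqref{eq:finite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
By (C3) and (C4), we may take $\psi$ and $\phi$ closed, and both are
differentiable $\mu$-a.e. Put $\pi=(\id\times\nabla\psi)_\#\mu$ and
$\pi'=(\id\times\nabla\phi)_\#\mu$. If $\mu$ is infinite, these are
zero-couplings of the same pair. If $\mu$ is finite, their right marginals agree
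off the origin and have the same total mass, so they are ordinary couplings of
the same pair. In both cases, Theorem~\ref{thm:common} gives
$\spt\pi\subset\partial\phi$. If $x\in\spt\mu$ and $\nabla\psi(x)$ exists, then
$(x,\nabla\psi(x))\in\spt\pi$ by continuity of the gradient. Hence
$\nabla\psi(x)\in\partial\phi(x)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unique}]
(a) The function $\psi$ is finite, hence differentiable, $\mu$-a.e. The
restriction of $\pi$ to $\{x\ne0\}$ is therefore $(\id\times\nabla\psi)_\#\mu$,
and the rest of $\pi$ has the form $\delta_0\otimes\rho$. This gives
\eqref{eq:repr}, the second identity of which determines $\rho$. By (C2) and
Theorem~\ref{thm:common}, any other zero-coupling with cyclically monotone
support is supported by the same $\partial\psi$, so it is given by the same
formula.

(b) Let $\phi$ be another potential. Then
$\spt\pi\subset\partial\psi\cap\partial\phi$ by Theorem~\ref{thm:common}. The
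projection $D$ of $\spt\pi$ lies in both domains and $V\subset\cl D$, so $V$
lies in the interior of both domains. Approximating $x\in V$ by points of $D$
and using the local boundedness in (C3), we find $y$ with $(x,y)\in\spt\pi$. So
$\psi$ and $\phi$ have a common subgradient at every point of $V$. Along any
segment in $V$, they are then Lipschitz functions with almost everywhere equal
derivatives. Hence $\psi-\phi$ is locally constant on $V$.
\end{proof}

\section{Stability of zero-couplings}
\label{sec:stability}

Uniqueness turns compactness into convergence in the usual way; compare
\cite[Theorem~4.2]{dVS} and \cite{RSSV}.

\begin{theorem}[Stability]
\label{thm:stability}
Let $\mu_n\vto\bmu$ and $\nu_n\vto\bnu$ in $\Mz(\Rd)$, where $\bmu$ or $\bnu$
has infinite mass. Let $\pi_n\in\Pi_0(\mu_n,\nu_n)$ and
$\spt\pi_n\subset\partial\psi_n$, with $\psi_n$ closed and convex.
\begin{enumerate}[(a)]
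\item From any subsequence, one can extract another along which $\pi_n\vto\bpi$
and $\partial\psi_n\gto\partial\bpsi$, where $\bpi\in\Pi_0(\bmu,\bnu)$, the
function $\bpsi$ is a potential for $(\bmu,\bnu)$, and
$\spt\bpi\subset\partial\bpsi$.
\item If $\bmu$ vanishes on small sets, the whole sequence $\pi_n$ converges to
the only element of $\Pi_0(\bmu,\bnu)$ with cyclically monotone support.
\item Let $\bpsi$ be any potential for $(\bmu,\bnu)$, let
$K\subset V=\intr(\spt\bmu)$ be non-empty and compact, and let $\eps>0$. For all
large $n$, the sets $\partial\psi_n(K)$ and $\partial\bpsi(K)$ are compact and,
for all $A\subset K$,
\begin{equation}
\label{eq:incl}
  \partial\bpsi(A)\subset\partial\psi_n(A+\eps\ball)+\eps\ball,\qquad
  \partial\psi_n(A)\subset\partial\bpsi(A+\eps\ball)+\eps\ball.
\end{equation}
Furthermore,
\begin{equation}
\label{eq:haus}
  \lim_{\eps\downarrow0}\limsup_{n\to\infty}
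  d_H\bigl(\partial\psi_n(K+\eps\ball),\partial\bpsi(K)\bigr)=0.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Lemma~\ref{lem:measures}, $\pi_n\vto\bpi\in\Pi_0(\bmu,\bnu)$ along a
subsequence, and each point of $\spt\bpi$ is a limit of points of
$\partial\psi_n$. As $\bpi\ne0$, Lemma~\ref{lem:graphs} applies. It gives
$\partial\psi_n\gto\partial\bpsi$ along a further subsequence, and then
$\spt\bpi\subset\partial\bpsi$. Subtract $\bpsi(0)$ to obtain a potential.

(b) By Corollary~\ref{cor:unique}(a), all the limits $\bpi$ in (a) are equal.

(c) We may decrease $\eps$ so that $K+2\eps\ball\subset V$. By
Corollary~\ref{cor:unique}(b), the choice of potential is then immaterial. If
the first assertion failed for infinitely many $n$, extracting from these a
subsequence as in the proof of (a) would contradict Lemma~\ref{lem:graphs}(b).
Applying \eqref{eq:incl} to the compact set $K+\eps\ball$, we see that the upper
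limit in \eqref{eq:haus} is at most
$\eps+d_H(\partial\bpsi(K+2\eps\ball),\partial\bpsi(K))$. This tends to $0$ with
$\eps$: as $\partial\bpsi$ is closed, the compact sets
$\partial\bpsi(K+2\eps\ball)$ decrease to $\partial\bpsi(K)$.
\end{proof}

\section{Tails of transport plans under regular variation}
\label{sec:RV}

\subsection{Regular variation and scaling}

Let $\mu$ and $\nu$ be regularly varying probability measures on $\Rd$, with
auxiliary functions $b_1,b_2>0$ and indices $\alpha_1,\alpha_2>0$. That is,
\[
  t\,\mu(b_1(t)\point)\vto\bmu,\qquad t\,\nu(b_2(t)\point)\vto\bnu,
  \qquad t\to\infty,
\]
where $\bmu,\bnu\in\Mz(\Rd)$ are non-zero and satisfy
$\bmu(\lambda\point)=\lambda^{-\alpha_1}\bmu$ and
$\bnu(\lambda\point)=\lambda^{-\alpha_2}\bnu$ for $\lambda>0$. In particular,
both limits have infinite mass. With $I$ the $d\times d$ identity matrix, put
\[
  \gamma=\alpha_1/\alpha_2,\qquad
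  E=\diag(\alpha_1^{-1}I,\alpha_2^{-1}I),\qquad
  B(t)=\diag(b_1(t)I,b_2(t)I).
\]
For $a,b>0$ and $B=\diag(aI,bI)$, the definitions give
\begin{equation}
\label{eq:scaling}
  \spt\pi(B\point)=B^{-1}\spt\pi,\qquad
  \partial\bigl[(ab)^{-1}\psi(a\point)\bigr]=B^{-1}\partial\psi
\end{equation}
for any measure $\pi$ and convex function $\psi$. If $\pi$ is a coupling or
zero-coupling of two measures, then $\pi(B\point)$ is one of these measures
rescaled by $a$ and $b$.

\subsection{The tail limit theorem}

Let $\pi\in\Pi(\mu,\nu)$ be supported by $\partial\psi$, with $\psi$ closed and
convex, and define
\[
  \pi_t=t\,\pi(B(t)\point),\qquad
  \psi_t=\frac{\psi(b_1(t)\point)}{b_1(t)b_2(t)},\qquad\text{so that}\quad
  \partial\psi_t=b_2(t)^{-1}\partial\psi(b_1(t)\point).
\]
Below, potentials are those for $(\bmu,\bnu)$, and
\[
  N=\{y\in\Rd:\inpr{x,y}\le0\text{ for all }x\in\spt\bmu\}
\]
is the polar cone of $\spt\bmu$.

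\begin{theorem}[Tail limits]
\label{thm:RV}
In this setting, the following statements hold.
\begin{enumerate}[(a)]
\item Any sequence $t_n\to\infty$ has a subsequence along which
$\pi_{t_n}\vto\bpi$ and $\partial\psi_{t_n}\gto\partial\bpsi$, where
$\bpi\in\Pi_0(\bmu,\bnu)$ and $\bpsi$ is a potential with
$\spt\bpi\subset\partial\bpsi$. There is a set $D$ of full $\bmu$-measure on
which all potentials coincide, and
\begin{equation}
\label{eq:hompsi}
  \bpsi(\lambda x)=\lambda^{\gamma+1}\bpsi(x),\qquad x\in D,\ \lambda\ge0.
\end{equation}
\item Suppose that $\bmu$ vanishes on small sets. Then $\pi_t\vto\bpi$ as
$t\to\infty$, where $\bpi$ is the only element of $\Pi_0(\bmu,\bnu)$ with
cyclically monotone support, and
\begin{equation}
\label{eq:hompi}
  \bpi(\lambda^{-E}\point)=\lambda\bpi,\qquad\lambda>0.
\end{equation}
For $\bmu$-almost every $x$, all potentials have the same gradient at $x$, and
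\begin{equation}
\label{eq:homgrad}
  \nabla\bpsi(\lambda x)=\lambda^\gamma\,\nabla\bpsi(x)
  \qquad\text{for all }\lambda>0.
\end{equation}
Finally, in $\Mz$,
\begin{equation}
\label{eq:push}
  \bpi=(\id\times\nabla\bpsi)_\#\bmu+\delta_0\otimes\bnu|_N,\qquad
  \nabla\bpsi_\#\bmu=\bnu|_{\Rd\setminus N}.
\end{equation}
\item On $V=\intr(\spt\bmu)$, the map $\partial\bpsi$ is uniquely determined,
and $\partial\bpsi(\lambda x)=\lambda^\gamma\,\partial\bpsi(x)$ for $x\in V$ and
$\lambda>0$. For any $t_n\to\infty$, the maps $\partial\psi_{t_n}$ converge to
$\partial\bpsi$ locally uniformly on $V$, in the sense of
Theorem~\ref{thm:stability}(c).
\end{enumerate}
\end{theorem}

\begin{remark}
\label{rem:correction}
Theorem~5.1 of \cite{dVS} has $\Pi$ in place of $\Pi_0$, and has $\varnothing$
in place of $N$ in \eqref{eq:push}. In that form it is false, by an example from
\cite[Section~1]{RSSV}. Let $d=1$, let $\mu$ be a Pareto distribution on
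$[1,\infty)$ and let $\nu$ be its reflection. On the support of a monotone
zero-coupling of $\bmu$ and $\bnu$ we have $x\ge0\ge y$, and also $xy\ge0$
because the support contains $(0,0)$. So all its mass lies on the axes, and it
is not an ordinary coupling.

Nothing is lost by the correction. By \eqref{eq:push}, the identities
$\bpi=(\id\times\nabla\bpsi)_\#\bmu$ and $\nabla\bpsi_\#\bmu=\bnu$ hold in $\Mz$
if and only if $\bnu(N)=0$. This includes the case $\spt\bnu\subset\spt\bmu$,
one of the sufficient conditions in \cite{RSSV}. Moreover, if in (b) an ordinary
coupling with cyclically monotone support exists at all, it must equal $\bpi$,
and the original statement follows word for word. Note also that
\eqref{eq:hompsi} and (c) do not require $\bmu$ to vanish on small sets.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:RV}]
(a) By \eqref{eq:scaling}, Theorem~\ref{thm:stability} applies to $\pi_{t_n}$
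and $\psi_{t_n}$ and gives the first assertion. Fix one limit $\bpi$, put
$S=\spt\bpi$, and let $D$ be the projection of $S$ on the first factor.

By the homogeneity of $\bmu$ and $\bnu$, the set $\Pi_0(\bmu,\bnu)$ is invariant
under the maps
\begin{equation}
\label{eq:action}
  m\mapsto s\,m(s^E\point),\qquad s>0.
\end{equation}
Take $s=\lambda^{\alpha_1}$, so that $s^E=\diag(\lambda I,\lambda^\gamma I)$.
Then \eqref{eq:scaling} shows that if $\phi$ is a potential, so is
\[
  \phi^{[\lambda]}=\lambda^{-\gamma-1}\phi(\lambda\point),\qquad\lambda>0.
\]
Theorem~\ref{thm:common} yields $S\subset\partial\phi^{[\lambda]}$. In other
words, $\lambda^\gamma y\in\partial\phi(\lambda x)$ for all $(x,y)\in S$ and
$\lambda>0$. As in \cite{dVS}, we integrate along the ray. The convex function
$\lambda\mapsto\phi(\lambda x)$ has subgradient $\lambda^\gamma\inpr{x,y}$ at
each $\lambda>0$. It tends to $0$ as $\lambda\downarrow0$, since
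$0\le\phi(\lambda x)\le\lambda\phi(x)$ for $\lambda\le1$. Therefore
\begin{equation}
\label{eq:euler}
  \phi(\lambda x)=\frac{\lambda^{\gamma+1}}{\gamma+1}\,\inpr{x,y},
  \qquad (x,y)\in S,\ \lambda\ge0.
\end{equation}
The right-hand side does not depend on $\phi$, which proves (a).

\smallskip
(b) Convergence and uniqueness follow from Theorem~\ref{thm:stability}(b). The
maps \eqref{eq:action} preserve cyclical monotonicity of the support, so they
fix $\bpi$. This is \eqref{eq:hompi}.

Let $\Phi$ be the supremum of all potentials. It is convex and, by (a), finite
on $D$. So it is differentiable at $\bmu$-almost every $x\in D$. Each potential
$\phi$ lies below $\Phi$ and touches it at such an $x$, whence
$\varnothing\ne\partial\phi(x)\subset\{\nabla\Phi(x)\}$. Thus all potentials are
differentiable at $x$, with the same gradient. Comparing $\bpsi$ with
$\bpsi^{[\lambda]}$ gives \eqref{eq:homgrad}.

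For \eqref{eq:push}, we identify $\rho$ in \eqref{eq:repr}. If $(0,y)\in S$,
then $\lambda\inpr{x,y}\le\bpsi(\lambda x)=\lambda^{\gamma+1}\bpsi(x)$ for
$x\in D$. Dividing by $\lambda$ and letting $\lambda\downarrow0$, we get
$y\in N$. So $\rho$ is concentrated on $N$. Conversely, let $(x,y)\in S$ with
$x\ne0$ and $y\in N\setminus\{0\}$. Then $x\in\spt\bmu$, and $\inpr{x,y}\ge0$ by
\eqref{eq:euler}, while $\inpr{\point,y}\le0$ on $\spt\bmu$. Hence $x$ lies on
the boundary of the convex hull of $\spt\bmu$, which is a small set. It follows
that $\nabla\bpsi_\#\bmu$ does not charge $N\setminus\{0\}$, and so
$\rho=\bnu|_N$.

\smallskip
(c) By Corollary~\ref{cor:unique}(b), all potentials have the same
subdifferential on $V$. Comparing $\bpsi$ with $\bpsi^{[\lambda]}$ gives the
homogeneity. The convergence is Theorem~\ref{thm:stability}(c).
\end{proof}

\appendix

\section{Limits of zero-couplings and their supports}

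The following lemma is also contained in the stability theorem of \cite{RSSV}.

\begin{lemma}
\label{lem:measures}
Let $\mu_n\vto\bmu$ and $\nu_n\vto\bnu$, and let $\pi_n\in\Pi_0(\mu_n,\nu_n)$.
Along a subsequence, $\pi_n\vto\bpi$ for some $\bpi\in\Pi_0(\bmu,\bnu)$, and
every open set that meets $\spt\bpi$ meets $\spt\pi_n$ for all large $n$.
\end{lemma}

\begin{proof}
A convergent subsequence exists by \eqref{eq:tight} and the compactness
criterion in Section~\ref{sec:zero}. For $f\in\mathcal{C}_0(\Rd)$, the functions
$(x,y)\mapsto f(x)$ and $(x,y)\mapsto f(y)$ belong to $\mathcal{C}_0(\R^{2d})$,
so the limit is in $\Pi_0(\bmu,\bnu)$. An open set that meets $\spt\bpi$
contains the support of some non-negative $g\in\mathcal{C}_0(\R^{2d})$ with
$\int g\diff\bpi>0$. Then $\int g\diff\pi_n>0$ for all large $n$.
\end{proof}

\section{Graphical limits of subdifferentials}

The next lemma is standard \cite[Chapter~12]{RW}. We give the usual proof
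through Minty's parametrization \cite{Minty,AA}.

\begin{lemma}
\label{lem:graphs}
Let $\psi_n$ be closed convex functions whose subdifferentials all meet one
bounded subset of $\R^{2d}$. There are a closed convex function $\bpsi$ and a
subsequence along which
\begin{enumerate}[(a)]
\item $\partial\psi_n\gto\partial\bpsi$;
\item for every compact $K\subset\intr(\dom\bpsi)$ and every $\eps>0$, and for
all large $n$, the sets $\partial\psi_n(K)$ and $\partial\bpsi(K)$ are compact
and \eqref{eq:incl} holds for all $A\subset K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The Minty maps $G_n$ of $\psi_n$ are $1$-Lipschitz, and $G_n(0)$ is bounded
by the hypothesis. By the Arzel\`a--Ascoli theorem, $G_n\to G$ locally uniformly
along a subsequence. The range of $G$ is cyclically monotone, so it lies in
$\partial\bpsi$ for some closed convex $\bpsi$. The two components of $G(z)$ add
up to $z$, so $G$ is the Minty map of $\bpsi$. Each point $G(z)$ of
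$\partial\bpsi$ is the limit of $G_n(z)$. If $(x_n,y_n)\in\partial\psi_n$ tends
to $(x,y)$ along a subsequence, then $(x,y)=\lim G_n(x_n+y_n)=G(x+y)$ lies in
$\partial\bpsi$.

(b) The sets $\partial\psi_n(K)$ are uniformly bounded for large $n$. Otherwise,
along a subsequence, there are $(x_n,y_n)\in\partial\psi_n$ with $x_n\to x\in K$,
$|y_n|\to\infty$ and $y_n/|y_n|\to e$. For small $\delta>0$, there is
$y'\in\partial\bpsi(x+\delta e)$, and by (a) there are
$(x_n',y_n')\in\partial\psi_n$ tending to $(x+\delta e,y')$. Dividing the
inequality $\inpr{x_n-x_n',y_n-y_n'}\ge0$ by $|y_n|$ and passing to the limit
gives $-\delta\ge0$, a contradiction.

The set $\partial\bpsi(K)$ is bounded by (C3), and compactness follows because
the graphs are closed. Thus, for large $n$, every point of $\partial\bpsi$ or of
$\partial\psi_n$ with first component in $K$ equals $G(z)$ or $G_n(z)$,
respectively, with $z$ in a fixed bounded set. On that set $|G_n-G|\le\eps$ for
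large $n$, which gives both inclusions in \eqref{eq:incl}.
\end{proof}

\end{document}
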